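\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\tN}{\widetilde N}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sX}{\mathscr X}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
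\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Spec}{Spec}

\title[Unirationality of moduli spaces of twisted sheaves]{Unirationality of Moduli Spaces of Twisted Sheaves on Supersingular K3 Surfaces in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study moduli spaces of stable twisted sheaves on K3 surfaces in characteristic 2. For a primitive Mukai vector of positive square, we prove that the moduli space is unirational if and only if the surface is supersingular, and that the parametrization can then be taken purely inseparable. This extends a theorem of Rudakov and Shafarevich to all even dimensions, and proves for these varieties the analog of Artin's conjecture proposed by Fu and Li. The result includes the maximal Artin invariant 11, where the twisted surface has no untwisted Fourier-Mukai partner.
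\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A K3 surface over a field of positive characteristic can be unirational, and in this case it is supersingular. Artin \cite{Art74} conjectured the converse. Rudakov and Shafarevich \cite{RS78} proved it in characteristic 2. In odd characteristic, the approach of Liedtke \cite{Lie15} relied on inseparable multisections, which Bragg and Lieblich \cite{BL22} showed do not exist in general. Zou \cite{Zou26} has recently proved the conjecture for Artin invariant at most 9. His method dominates a surface by twists of larger Artin invariant, and so it does not reach the general surface of the maximal Artin invariant 10.

Fu and Li \cite{FL21} extended the conjecture to irreducible symplectic varieties (see also \cite{FHL26}). The basic examples are moduli spaces of stable sheaves on K3 surfaces, and for many of these Fu and Li reduced the question to Artin's by showing that the moduli space is birational to a Hilbert scheme of points. A supersingular K3 surface, however, has a continuous family of Brauer classes, and so carries many more moduli spaces of \emph{twisted} sheaves. In odd characteristic, Bragg \cite{Bra21} showed that a twisted supersingular K3 surface is derived equivalent to an untwisted one exactly when its Artin invariant is at most 10. The general one has Artin invariant 11. In this case there is neither a Hilbert scheme to compare with nor a twist of larger Artin invariant.

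In this paper we settle the question for moduli spaces of twisted sheaves in characteristic 2, for all Artin invariants. Our main result is the following.

\begin{Theorem*}
Let $(X,\alpha)$ be a twisted K3 surface over an algebraically closed field of characteristic 2. Let $M$ be the moduli space of stable $\alpha$-twisted sheaves with a primitive positive Mukai vector $v$, where $v^2=2n-2>0$, with respect to a $v$-generic stability parameter. The following are equivalent.
\begin{enumerate}
\item $X$ is supersingular.
\item $M$ is unirational.
\item There is a purely inseparable dominant rational map $\bP^{2n}\dashrightarrow M$.
\end{enumerate}
\end{Theorem*}

To our knowledge, this is the first unirationality result for moduli spaces on twisted K3 surfaces of Artin invariant 11. We stress that we do not resolve the main open case of Artin's conjecture, that of K3 surfaces of Artin invariant 10 in odd characteristic, or its higher dimensional analog. Our argument uses characteristic 2 in an essential way (see Remark \ref{rem:odd}).

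The idea of the proof is to find a Fourier-Mukai partner of $(X,\alpha)$ on which $M$ becomes, birationally, a space of twisted line bundles on the curves of a complete linear system whose general member is a \emph{cuspidal rational} curve. The Jacobian of such a curve is unipotent. The Brauer class only determines a torsor under this Jacobian, and the torsor becomes an affine space after a purely inseparable base change. In Section \ref{sec:surfaces} we give a numerical criterion for a linear system to be of this kind. In Section \ref{sec:twisted} we determine the lattice of a twisted supersingular K3 surface. The crystalline methods of \cite{Bra21} assume that the characteristic is odd, so we do this using moduli spaces instead. In Section \ref{sec:unirational} we show that the criterion can always be met unless $M$ is birational to a Hilbert scheme, and we deduce the theorem. An appendix establishes the facts about moduli spaces that we need, by lifting to characteristic 0.

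We remark that the linear systems we use are modeled on the inseparable double planes studied by Shimada \cite{Shi04}. The technique of transporting birational equivalences of moduli spaces from characteristic 0 follows Lieblich and Olsson \cite{LO15} and Fu and Li \cite{FL21}.

\subsection{Notation}
Throughout, $k$ is an algebraically closed field of characteristic 2. A \emph{twisted K3 surface} is a pair $(X,\alpha)$ consisting of a K3 surface over $k$ and a class $\alpha\in\Br(X)$. We write $N(X)=\Pic(X)$. A variety is \emph{purely inseparably unirational} if it receives a purely inseparable dominant rational map from a projective space. For a lattice $L$, we write $L^\vee$ for its dual and $L(c)$ for $L$ with its form multiplied by $c$. The hyperbolic plane is $U$, and root lattices are negative definite.

\section{Supersingular K3 surfaces in characteristic 2}\label{sec:surfaces}

A K3 surface $X$ is \emph{supersingular} if $N(X)$ has rank 22. Its Brauer group then has no odd torsion, by the Kummer sequence, and is infinite by \cite{Art74}.

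\subsection{The N\'eron-Severi lattice}

\begin{Definition}
An even lattice $L$ is \emph{of type I} if $2L^\vee\subset L$ and $x^2\in\bZ$ for all $x\in L^\vee$.
\end{Definition}

Equivalently, $L$ is unimodular at all odd primes, and $L\otimes\bZ_2\cong A\oplus B(2)$ with $A$ and $B$ even and unimodular. We will use the following results of Rudakov and Shafarevich.

\begin{Theorem}[\cite{RS78,RS83}]\label{thm:RS}
Let $X$ be a supersingular K3 surface over $k$.
\begin{enumerate}
\item The lattice $N(X)$ is of type I. Its discriminant is $-2^{2\sigma_0}$ for an integer $1\leq\sigma_0\leq 10$, the Artin invariant $\sigma_0(X)$.
\item The surface $X$ is purely inseparably unirational.
\item A primitive nef class $F$ with $F^2=0$ is the fiber class of a genus one fibration $X\to\bP^1$ without multiple fibers. If the root lattice of its reducible fibers has rank 20 and has discriminant group killed by 2, then the fibration is quasi-elliptic.
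\end{enumerate}
\end{Theorem}

For the last criterion see \cite[\S 4]{RS83} or \cite[\S 4]{Shi04}. It does not require a section, since the Jacobian of an elliptic K3 surface is an elliptic K3 surface with the same fiber types.

\subsection{Linear systems of cuspidal rational curves}

\begin{Definition}\label{def:frame}
Let $\beta$ be a vector in a lattice. A \emph{frame} for $\beta$ is a tuple of vectors $(F,E_1,\dots,E_{20})$ such that
\[
F^2=0,\qquad \beta.F=2,\qquad E_i.E_j=-2\delta_{ij},\qquad E_i.F=E_i.\beta=0.
\]
\end{Definition}

\begin{Proposition}\label{prop:cuspidal}
Let $X$ be a supersingular K3 surface and $\beta\in N(X)$ a nef class with $\beta^2=2n-2>0$. Suppose that $\beta$ admits a frame, and that there is no isotropic class $E$ with $\beta.E=1$. Then $|\beta|$ has dimension $n$ and its general member is integral. If $C$ is any integral member, then the normalization of $C$ is $\bP^1$ and maps bijectively to $C$.
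\end{Proposition}

\begin{proof}
Let $(F,E_1,\dots,E_{20})$ be a frame. We first arrange that $F$ is nef. By our hypothesis $F$ is primitive. As $\beta.F>0$, it is effective and lies on the boundary of the positive cone. Suppose that $F.\Gamma<0$ for a $(-2)$-curve $\Gamma$. The reflected class $F'=F+(F.\Gamma)\Gamma$ again lies on the boundary of the positive cone, so $0<\beta.F'\leq 2$. The value 1 is excluded, and hence $\beta.\Gamma=0$. The reflection therefore takes our frame to another frame for $\beta$, and it lowers the degree of $F$ with respect to an ample class. After finitely many steps $F$ is nef. Let $\pi\colon X\to\bP^1$ be the resulting fibration.

One of $\pm E_i$ is effective, and $E_i.F=0$, so $E_i$ is vertical. Modulo $F$ it is a root of one reducible fiber, so we may represent it by a divisor supported in that fiber. Thus the root lattice of the reducible fibers has rank 20. The product of the reflections in the $E_i$ is an element of its Weyl group which acts as $-1$, so its discriminant group is killed by 2. By Theorem \ref{thm:RS}, the fibration $\pi$ is quasi-elliptic.

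The geometric generic fiber $Y$ of $\pi$ is a cuspidal cubic, and $\Pic^0(Y)=\bG_a$ is killed by 2. Hence the isomorphism class of $\sO_Y(2x)$ does not depend on the smooth point $x\in Y$. This class is defined over the separable closure of $k(\bP^1)$ and is Galois invariant. As $\Br(k(\bP^1))=0$, it is the restriction of a class $\beta_0\in N(X)$.

We claim that $\beta$ and $\beta_0$ agree on the generic fiber. Let $X_t$ be a reducible fiber, and let $I_t$ be the set of $i$ such that $E_i$ is supported in $X_t$. Because $X_t$ has a component of multiplicity one, $\pi$ has a section $x_t$ over the henselization of $\bP^1$ at $t$. Over this henselization, the divisor class
\[
\beta-2x_t-\sum_{i\in I_t}(x_t.E_i)E_i
\]
has degree zero on $X_t$ and on $E_i$ for each $i\in I_t$. These divisors span the space of $\bQ$-divisors supported in $X_t$, so the class has degree zero on every component of $X_t$. The class $\beta_0-2x_t$ is trivial on the generic fiber, so it is represented by a divisor supported in $X_t$. We conclude that there is a divisor $V_t$ supported in $X_t$ such that $\beta-\beta_0-V_t$ has degree zero on every component of $X_t$. The class $\beta-\beta_0-\sum_tV_t\in N(X)$ is then orthogonal to $F$ and to all of the $E_i$. It is therefore a rational multiple of $F$, and so an integral multiple of $F$. This proves the claim.

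Now let $C\in|\beta|$ be integral. It has degree 2 over $\bP^1$. If $C\to\bP^1$ were separable, then $C$ would cut out on $Y$ a reduced Cartier divisor $x+y$. The points $x\neq y$ would be smooth, and the claim would give $x+y\sim 2x$, which is impossible on a curve of arithmetic genus one. So $C\to\bP^1$ is purely inseparable. It follows that the normalization of $C$ is $\bP^1$, and that it maps bijectively to the base of $\pi$, and hence to $C$.

It remains to show that integral members exist. A nef and big class $D$ on a K3 surface satisfies $h^0(D)=2+D^2/2$ in every characteristic \cite[Proposition 2.3.1]{Huy16}. In particular $\dim|\beta|=n$. Write $|\beta|=|D|+Z$, where $Z$ is the fixed part. If $D^2=0$, then $D=nE$ for a fiber class $E$, and $2n-2\geq\beta.D=n(\beta.E)$ forces $\beta.E=1$. This is excluded, so $D^2>0$, and then $D^2=\beta^2$. Thus $Z.(\beta+D)=0$, so $Z.\beta=Z.D=Z^2=0$, and $Z=0$ by the Hodge index theorem.

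The system $|\beta|$ is not composed with a pencil. Indeed, we would otherwise have $\beta=mP$ with $m\geq n$, and hence $\beta^2\geq 2n^2$. By Bertini's irreducibility theorem, the general member is $mC$ for an integral curve $C$. As $\beta.F=2$, either $m=1$ or $C$ is a section of $\pi$. A section has negative square, so $m=1$.
\end{proof}

\section{Twisted sheaves and derived equivalences}\label{sec:twisted}

\subsection{The twisted N\'eron-Severi lattice}

Let $(X,\alpha)$ be a twisted K3 surface.

\begin{Definition}
The \emph{twisted N\'eron-Severi lattice} $\tN(X,\alpha)$ is the Grothendieck group of coherent $\alpha$-twisted sheaves modulo the kernel of the Euler form, with the pairing $u.v=-\chi(u,v)$. Its elements are \emph{Mukai vectors}. We write $e$ for the class of a point.
\end{Definition}

If $\sG$ is a nonzero locally free twisted sheaf, then
\[
\sE\mapsto\ch(\sE\otimes\sG^\vee)\,\ch(\sG\otimes\sG^\vee)^{-1/2}\sqrt{\Td(X)}
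\]
embeds $\tN(X,\alpha)$ isometrically into $\bQ\oplus N(X)_{\bQ}\oplus\bQ$ with its Mukai pairing. We have $v.e=-\rk(v)$. A class of rank zero has a determinant $c_1(v)\in N(X)$. Every element of $N(X)$ occurs in this way, because $\alpha$ is trivial on every curve. Thus $\tN(X,\alpha)$ is a lattice of signature $(2,\rk N(X))$. The vector $e$ is primitive (Lemma \ref{lem:lift}), so $c_1$ induces an isometry
\begin{equation}\label{eq:perp}
e^\perp/\bZ e\cong N(X).
\end{equation}

\subsection{Moduli spaces}

A Mukai vector $v$ is \emph{positive} if $\rk(v)>0$, or if $\rk(v)=0$ and $c_1(v)$ is effective and nonzero. If $v^2>0$, then one of $\pm v$ is positive.

\begin{Definition}
A \emph{stability parameter} is a pair $\tau=(H,g)$, where $H\in N(X)$ is ample and $g\in\tN(X,\alpha)$ has positive rank. A pure twisted sheaf $\sE$ is \emph{$\tau$-(semi)stable} if it is Gieseker (semi)stable with respect to the polynomial $m\mapsto\chi(g,\sE(mH))$. We say that $\tau$ is \emph{$v$-generic} if every $\tau$-semistable sheaf of class $v$ is stable, and in this case we write $M_\tau(v)$ for the moduli space of these sheaves.
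\end{Definition}

\begin{Theorem}\label{thm:moduli}
Let $v\in\tN(X,\alpha)$ be primitive and positive. Assume that $v^2>0$, or that $v^2=0$ and $\rk(v)>0$. Then $v$-generic parameters $\tau$ exist. For each of them, $M_\tau(v)$ is a smooth connected projective variety of dimension $v^2+2$ with trivial canonical bundle. Moreover, the following hold.
\begin{enumerate}
\item If $v^2=0$, then $X'=M_\tau(v)$ is a K3 surface, and the universal twisted sheaf induces an equivalence $D(X',\alpha')\cong D(X,\alpha)$ for some $\alpha'\in\Br(X')$.
\item If $v^2>0$, then the birational class of $M_\tau(v)$ does not depend on $\tau$.
\item If $v^2>0$ and $\ell$ is an odd prime, then some algebraic correspondence maps the orthogonal complement of $N(X)$ in $\rH^2(X,\bQ_\ell(1))$ injectively to $\rH^2(M_\tau(v),\bQ_\ell(1))$.
\end{enumerate}
\end{Theorem}

For primitive $v$ with $v^2>0$, we write $M(v)=M(-v)$ for the birational class in (2).

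\begin{Definition}
An isometry $\tN(X,\alpha)\to\tN(X',\alpha')$ is \emph{standard} if it is a composition of isometries of the following kinds.
\begin{enumerate}
\item The map $-1$.
\item The reflection in the class of a twisted line bundle on a $(-2)$-curve.
\item The map induced by the inverse of an equivalence as in Theorem \ref{thm:moduli}(1).
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:standard}
If $\Phi$ is a standard isometry and $v$ is primitive with $v^2>0$, then $M(v)=M(\Phi(v))$.
\end{Proposition}

We prove Theorem \ref{thm:moduli} and Proposition \ref{prop:standard} in Appendix \ref{app}.

\begin{Corollary}\label{cor:cusp}
If $f\in\tN(X,\alpha)$ is primitive and isotropic, then there is a standard isometry $\tN(X,\alpha)\to\tN(X',\alpha')$ taking $f$ to the class of a point. In particular $f^\perp/\bZ f\cong N(X')$, and $X'$ is supersingular if $X$ is.
\end{Corollary}

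\begin{proof}
If $\rk(f)\neq0$, we apply Theorem \ref{thm:moduli}(1) to $\pm f$. In general, the isotropic lines form a smooth quadric with a rational point, so its rational points are Zariski dense. We may therefore find a primitive isotropic $f_1$ with $\rk(f_1)>0$ and $f_1.f\neq0$. A standard isometry taking $f_1$ to the class of a point takes $f$ to a vector of nonzero rank.
\end{proof}

\subsection{The lattice of a twisted supersingular K3 surface}

\begin{Proposition}\label{prop:typeI}
If $X$ is supersingular, then $\tN(X,\alpha)$ is of type I.
\end{Proposition}

\begin{proof}
Write $\tN=\tN(X,\alpha)$, and let $r$ be the smallest positive rank of a twisted sheaf. By \eqref{eq:perp}, we may choose a decomposition of groups
\[
\tN=\bZ e\oplus N(X)\oplus\bZ u,
\]
where $N(X)$ is embedded isometrically in $e^\perp$ and $\rk(u)=r$. The discriminant of $\tN$ is then $r^2\,2^{2\sigma_0(X)}$. The order of $\alpha$ is a power of 2, and hence so is $r$. It remains to study $\tN_2=\tN\otimes\bZ_2$.

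We claim that for some $c\in\{1,2\}$ there is a sublattice $P\cong U(c)\otimes\bZ_2$ of $\tN_2$ such that $P.\tN_2\subset c\bZ_2$. Write $N(X)\otimes\bZ_2=A\oplus B(2)$ with $A$ and $B$ even and unimodular. If $\rk A\geq4$, then $A$ contains a hyperbolic plane, and we take $c=1$. Otherwise $\rk B\geq20$. Pairing with $u$ defines a linear form on the nondegenerate quadratic space $B/2B$. Its kernel has codimension at most one, so it contains a hyperbolic plane. We lift this plane to $B$ by Hensel's lemma, and take $c=2$.

Let $f_0,g_0$ be an isotropic basis of $P$. By weak approximation on the quadric of isotropic lines, there is a primitive isotropic $f\in\tN$ which is congruent to a unit multiple of $f_0$ modulo $4\tN_2$. The span $P'$ of $f$ and $g_0$ is again isomorphic to $U(c)\otimes\bZ_2$ and satisfies $P'.\tN_2\subset c\bZ_2$, so it is an orthogonal summand. Therefore
\[
\tN_2\cong\big(U(c)\oplus f^\perp/\bZ f\big)\otimes\bZ_2.
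\]
By Corollary \ref{cor:cusp} and Theorem \ref{thm:RS}, the lattice $f^\perp/\bZ f$ is of type I. The result follows.
\end{proof}

\begin{Remark}\label{rem:eleven}
As $e/r\in\tN^\vee$, we see that $r=2$ whenever $\alpha\neq0$. So the discriminant of $\tN(X,\alpha)$ is $2^{2\sigma_0(X,\alpha)}$, where $\sigma_0(X,\alpha)$ equals $\sigma_0(X)$ if $\alpha=0$ and $\sigma_0(X)+1$ otherwise, as in odd characteristic \cite{Bra21}. If $\sigma_0(X,\alpha)=11$, then $(X,\alpha)$ is not derived equivalent to any untwisted K3 surface.
\end{Remark}

\section{Applications to unirationality}\label{sec:unirational}

\subsection{Interlude: the existence of frames}

We show that every Mukai vector has a frame. The point is to shrink the lattice until its discriminant is as large as possible, after which there is only one orbit of primitive vectors of each square.

\begin{Proposition}\label{prop:frames}
Let $L$ be a lattice of type I and signature $(2,22)$, and let $v\in L$ be primitive with $v^2>0$. Then there exist a frame $(F,E_1,\dots,E_{20})$ for $v$ and a primitive isotropic vector $f$ orthogonal to $v$, to $F$, and to each $E_i$.
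\end{Proposition}

\begin{proof}
The function $x\mapsto x^2/2$ defines a nondegenerate quadratic form on the $\bF_2$-vector space $Q=L/2L^\vee$. Let $I\subset Q$ be a subspace on which this form vanishes. Let $\widetilde I$ and $L_I$ be the preimages in $L$ of $I$ and $I^\perp$. We have $L_I^\vee=\frac12\widetilde I$. It follows that $L_I$ is of type I and that
\[
L_I/2L_I^\vee=I^\perp/I.
\]
This space is nonzero, as otherwise $L_I^\vee(2)$ would be an even unimodular lattice of signature $(2,22)$. Hence, if $I$ is maximal, then $I^\perp/I$ is the anisotropic plane.

We may choose a maximal $I$ such that $v\in L_I$. If the image of $v$ in $Q$ is singular, we take an $I$ containing it. If not, we note that $I^\perp$ contains a nonsingular vector and apply Witt's theorem. It suffices to find the desired vectors in $L_I$, since we may afterwards replace $f$ with a primitive vector of $L$ on the same line. We therefore assume that $Q$ is the anisotropic plane.

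We claim that the pair $(L,v)$ is now determined up to isometry by $v^2$. The lattice $L'=L^\vee(2)$ has dual $\frac12L$, so it is of type I, with discriminant group $Q$. By Nikulin's classification \cite[Theorem 3.6.2]{Nik80},
\[
L'\cong U^{\oplus2}\oplus E_8^{\oplus2}\oplus D_4.
\]
Eichler's criterion \cite[Proposition 3.3]{GHS09} says that two primitive vectors of $L'^\vee$ with the same square and the same class in the discriminant group lie in the same orbit of $O(L')$. The isometries of $D_4$ permute the three nonzero classes transitively. Finally, as $Q$ is anisotropic, the class of $v$ is zero exactly when $v^2$ is divisible by 4. This proves the claim.

It remains to give one example for each value of $v^2$. Start with orthogonal vectors $H,R_0,\dots,R_{20}$ satisfying $H^2=2$ and $R_i^2=-2$. Let $N$ be the lattice generated by these and by $\frac12(H+R_0+\dots+R_{20})$. It is even, of discriminant $-2^{20}$. Its dual consists of the vectors $\frac12(aH+\sum a_iR_i)$ with $a+\sum a_i$ even, so $N$ is of type I. Take $L=U(2)\oplus N$, for which $Q$ has dimension 2. Let $f$ be a primitive isotropic vector of $U(2)$, and put $F=H-R_0$. We then take
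\[
\begin{array}{lll}
v=H+mF, & v^2=4m+2, & (E_i)=(R_1,R_2,\dots,R_{20}),\\[3pt]
v=H-R_1+mF,\quad & v^2=4m, & (E_i)=(H-R_0-R_1,R_2,\dots,R_{20}).
\end{array}
\]
In both cases $v$ is primitive, and $(F,E_1,\dots,E_{20})$ is a frame orthogonal to $f$.
\end{proof}

\subsection{Unirationality of moduli spaces}

\begin{Theorem}\label{thm:main}
Let $(X,\alpha)$ be a twisted supersingular K3 surface, and let $v\in\tN(X,\alpha)$ be primitive with $v^2=2n-2>0$. Then $M(v)$ is purely inseparably unirational.
\end{Theorem}

\begin{proof}
Suppose first that there is an isotropic vector $w$ with $v.w=1$. By Corollary \ref{cor:cusp} and Proposition \ref{prop:standard}, we may assume that $w=e$. Then $-v$ has rank one, so $\alpha=0$ and $M(v)$ is the birational class of the Hilbert scheme $X^{[n]}$. By Theorem \ref{thm:RS} there is a purely inseparable dominant rational map $\bP^2\dashrightarrow X$. It induces such a map on $n$-th symmetric powers, and the symmetric powers of $\bP^2$ are rational \cite{Mat68}.

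Suppose now that there is no such $w$. By Remark \ref{rem:eleven}, this is always the case when $\sigma_0(X,\alpha)=11$. By Proposition \ref{prop:typeI}, we may choose a frame for $v$ and a vector $f$ as in Proposition \ref{prop:frames}. Applying a standard isometry, we may assume that $f=e$. Then $v$ has rank zero, and by \eqref{eq:perp} our frame gives a frame for $\beta=c_1(v)$.

The reflection in the class of a twisted line bundle on a $(-2)$-curve $\Gamma$ fixes $e$, and acts on $N(X)$ as the reflection in $\Gamma$. Using these reflections and a sign, we may assume that $\beta$ is nef. An isotropic class $E\in N(X)$ with $\beta.E=1$ would lift to an isotropic vector $w\in e^\perp$ with $v.w=1$. So there is no such class, and Proposition \ref{prop:cuspidal} applies to $\beta$.

Let $K$ be the function field of $|\beta|\cong\bP^n$, and let $C\subset X_K$ be the generic member. By Proposition \ref{prop:cuspidal}, applied over $\overline K$, the curve $C_{\overline K}$ is integral and its normalization is a bijection from $\bP^1$. It has arithmetic genus $n$. Therefore $J=\Pic^0_{C/K}$ is a smooth connected unipotent group of dimension $n$ \cite[\S 9.2]{BLR90}.

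The class $\alpha$ is trivial on $C_{\overline K}$, so this curve carries a twisted line bundle. By \eqref{eq:perp}, its Mukai vector differs from $v$ by a multiple of $e$. We can remove this difference by twisting by a multiple of a smooth point. Thus the twisted line bundles on $C$ with Mukai vector $v$ are parametrized by a torsor $P$ under $J$. A sheaf of rank one on an integral curve is stable for every parameter. So, for any $v$-generic $\tau$, we obtain a morphism $P\to M_\tau(v)$ of $k$-schemes.

Over a perfect field, a smooth connected unipotent group is isomorphic as a variety to an affine space, and all of its torsors are trivial. Hence there is a power $q$ of 2 such that
\[
P\otimes_KK^{1/q}\cong\bA^n_{K^{1/q}}.
\]
The field $K^{1/q}$ is purely transcendental over $k$. Spreading out, we find a rational variety $B$ of dimension $n$, an injective morphism $B\to|\beta|$, and a morphism
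\[
B\times\bA^n\to M_\tau(v).
\]
The latter is injective on closed points, because a sheaf determines both its support and the twisted line bundle on it. The source and target are irreducible of dimension $2n$. The morphism is therefore dominant and purely inseparable.
\end{proof}

The following converse completes the proof of the theorem stated in the introduction.

\begin{Proposition}
Let $(X,\alpha)$ be a twisted K3 surface, and let $v$ be primitive with $v^2>0$. If $M(v)$ is unirational, then $X$ is supersingular.
\end{Proposition}

\begin{proof}
Let $M=M_\tau(v)$ with $v$ positive and $\tau$ generic. Let $T\subset\rH^2(X,\bQ_\ell(1))$ be the orthogonal complement of $N(X)$, and let $\theta\colon T\to\rH^2(M,\bQ_\ell(1))$ be the injection of Theorem \ref{thm:moduli}(3). Since $\theta$ is given by an algebraic correspondence, its image is orthogonal to every curve class on $M$. On the other hand, $M$ is unirational, so by the decomposition of the diagonal \cite{BS83} the group $\rH^2(M,\bQ_\ell(1))$ is spanned by divisor classes. Hence $\theta=0$, and so $T=0$.
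\end{proof}

As a consequence, all of these moduli spaces are isogenous to one another, regardless of their Artin invariants.

\begin{Corollary}
Let $M$ and $M'$ be two moduli spaces of the same dimension as in Theorem \ref{thm:main}, possibly on different twisted supersingular K3 surfaces. Then there is a purely inseparable dominant rational map $M\dashrightarrow M'$.
\end{Corollary}

\begin{proof}
We have $k(\bP^{2n})^q\subset k(M)\subset k(\bP^{2n})$ for some power $q$ of 2. The first inclusion gives a purely inseparable map $M\dashrightarrow\bP^{2n}$, which we compose with a parametrization of $M'$.
\end{proof}

\begin{Remark}\label{rem:odd}
In odd characteristic $p$, the lattice of a twisted supersingular K3 surface of Artin invariant 11 has rank 2 modulo $p$ as a quadratic form. It cannot contain three orthogonal roots, so frames do not exist. A different idea is needed in that case.
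\end{Remark}

\appendix

\section{Lifts of moduli spaces}\label{app}

In this appendix we prove Theorem \ref{thm:moduli} and Proposition \ref{prop:standard}. We use the following three results. The first is due to Bragg, and holds in every positive characteristic.

\begin{Theorem}[\cite{Bra23}]\label{thm:lift}
Let $X$ be a K3 surface over $k$, let $a\in\rH^2(X,\mu_m)$ be a flat cohomology class, and let $V\subset N(X)$ be a saturated sublattice of rank at most 9 containing an ample class. Then $X$, $a$, and $V$ lift simultaneously over a complete discrete valuation ring $R$ of characteristic 0 with residue field $k$.
\end{Theorem}

The second is due to Yoshioka and to Bayer and Macr\`i. Recall that in characteristic 0 the space $M_\tau(v)$ is a moduli space of Bridgeland stable objects near the large volume limit.

\begin{Theorem}[\cite{Yos06,BM14a,BM14b}]\label{thm:char0}
Let $(Y,\gamma)$ be a twisted K3 surface over an algebraically closed field of characteristic 0. Let $v$ be as in Theorem \ref{thm:moduli}, and let $\tau$ be $v$-generic. Then $M_\tau(v)$ is an irreducible symplectic variety of dimension $v^2+2$. If $v^2=0$, its universal twisted sheaf induces a derived equivalence. If $v^2>0$, then Mukai's homomorphism $v^\perp\to\rH^2(M_\tau(v))$ is an isomorphism. In this case $M_\tau(v)$ is birational to $M_{\tau'}(v')$ whenever $v'$ is positive, $\tau'$ is $v'$-generic, and some equivalence of twisted K3 surfaces takes $v$ to $\pm v'$.
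\end{Theorem}

The third is the theorem of Matsusaka and Mumford.

\begin{Theorem}[\cite{MM64}]\label{thm:MM}
Let $\sM$ and $\sM'$ be smooth projective schemes over $R$ with geometrically connected fibers. If their generic fibers are birational and their special fibers are not ruled, then their special fibers are birational.
\end{Theorem}

\subsection{Lifting Mukai vectors}

Let $(\sX,\alpha)$ be a lift of $(X,\alpha)$ over $R$. We freely replace $R$ with finite extensions. We say that $v\in\tN(X,\alpha)$ \emph{lifts} if it is the class of the special fiber of a perfect twisted complex on $\sX$. Every twisted sheaf on the generic fiber extends to $\sX$, and Chern characters are compatible with specialization. So specialization embeds the lattice of the geometric generic fiber isometrically into $\tN(X,\alpha)$, and its image consists of the vectors which lift. In particular, the lift of a primitive vector is primitive. If a vector $v$ of rank zero lifts, then so does $c_1(v)$.

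Let $\sE$ be a simple twisted sheaf on $X$. The trace $\Ext^2(\sE,\sE)\to\rH^2(X,\sO_X)$ is Serre dual to $k\to\End(\sE)$, so it is an isomorphism whatever the rank of $\sE$. It takes the obstruction to deforming $\sE$ to the obstruction to deforming $\det\sE$ (see \cite[\S 4.5]{HL10}, and \cite[\S 2.2.4]{Lie07} for twisted sheaves). Since $\rH^1(X,\sO_X)=0$, we obtain the following.
\begin{equation}\label{eq:smooth}
\text{If $\det\sE$ lifts, then the deformation functor of $\sE$ is smooth over $R$.}
\end{equation}

\begin{Lemma}\label{lem:lift}
Given an ample class $H$ and vectors $u_1,\dots,u_7\in\tN(X,\alpha)$, there is a lift of $(X,\alpha)$ to characteristic 0 to which $H$ and all of the $u_i$ lift. The class $e$ of a point is primitive.
\end{Lemma}

\begin{proof}
Let $m$ be the order of $\alpha$, and choose a $\mu_m$-gerbe representing it. Let $\sE$ be a locally free twisted sheaf of minimal positive rank. It is simple. Its rank is divisible by $m$, so $\det\sE$ is a line bundle on $X$. Write $u_i=m_i[\sE]+u_i'$ with $\rk(u_i')=0$, and apply Theorem \ref{thm:lift} to the saturated span of $H$, $\det\sE$, and the $c_1(u_i')$.

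By \eqref{eq:smooth}, the sheaf $\sE$ lifts. So does any twisted line bundle on a smooth curve whose class is in this span, and so does a point. It follows that each $u_i$ is the sum of a vector which lifts and a vector $z_i$ with $\rk(z_i)=0$ and $c_1(z_i)=0$.

It now suffices to show that any such vector $z$ is an integral multiple of $e$. This will also show that $e$ is primitive. By the localization sequence in K-theory, the classes of rank zero, modulo the classes of points, are identified with divisors on $X$ modulo the divisors of reduced norms from the division algebra over $k(X)$ attached to $\alpha$. The field $k(X)$ is $C_2$, so every element is a reduced norm. This quotient is therefore $N(X)$, and the result follows.
\end{proof}

\subsection{Relative moduli spaces}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
We first show that generic parameters exist. Suppose that $\rk(v)>0$. The class $u$ of any stable sheaf satisfies $u^2\geq-2$. Using this in place of the Bogomolov inequality, the argument of \cite[\S 4.C]{HL10} shows that for $H$ outside a locally finite set of walls, the stable factors of a semistable sheaf of class $v$ have classes proportional to $v$. Suppose next that $\rk(v)=0$. There are then finitely many possibilities for $c_1$ of a stable factor. For fixed $H$, the same conclusion holds when $g/\rk(g)$ avoids a locally finite set of hyperplanes. In both cases, the primitivity of $v$ implies that there is only one factor.

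Let $\tau=(H,g)$ be $v$-generic, and consider any projective lift $(\sX,\alpha)$ to which $v$, $H$, and $g$ lift. By Gabber's theorem there is a nonzero locally free twisted sheaf $\sG_0$ on $\sX$. Stability is unchanged if we scale $g$ or add to it a rational multiple of $e$. So we may take $g$ to be the class of $\sG=\sG_0^{\oplus a}\oplus\sG_0(D)$, for a suitable integer $a$ and divisor $D$ on $\sX$. Then $\tau$-stability is Gieseker stability for modules over the Azumaya algebra $\sG\otimes\sG^\vee$.

By Langer's extension of Simpson's construction \cite{Lan14}, there is a projective moduli scheme $\sM\to\Spec R$ of semistable sheaves of class $v$. The strictly semistable locus is closed and misses the special fiber, so it is empty. By \eqref{eq:smooth}, the scheme $\sM$ is smooth over $R$. Its geometric generic fiber is described by Theorem \ref{thm:char0}. Therefore its special fiber $M_\tau(v)$ is nonempty and connected of dimension $v^2+2$, and has trivial canonical bundle. In particular it is not ruled.

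If $v^2=0$, then $M_\tau(v)$ is a smooth specialization of a K3 surface, and so is a K3 surface. Distinct stable sheaves of class $v$ have no Ext groups between them, and the Kodaira-Spencer map of the universal twisted sheaf is bijective. The usual criterion then shows, in any characteristic, that the universal twisted sheaf induces an equivalence (see \cite{LO15} and \cite[\S 2.4]{BY23}). This proves (1).

For (2), we use Lemma \ref{lem:lift} to lift $v$ together with two given parameters, and apply Theorems \ref{thm:char0} and \ref{thm:MM}.

For (3), tensor the universal twisted sheaf on $\sX\times_R\sM$ with locally free twisted sheaves from the two factors to obtain an untwisted sheaf. Take the correspondence defined by its $\ch_2$. Under smooth proper base change, its action on classes orthogonal to $N(X)$ is a nonzero multiple of Mukai's homomorphism for the generic fiber. It is therefore injective.
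\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standard}]
It suffices to treat the three kinds of isometry separately, and for $-1$ there is nothing to prove. Choose generic parameters $(H,g)$ for $\pm v$ and $(H',g')$ for $\pm\Phi(v)$. Below we lift a divisor class by lifting a vector of rank zero with that determinant.

Suppose that $\Phi$ is the reflection in the class $s$ of a twisted line bundle on a $(-2)$-curve. We lift $H$, $v$, $g$, $H'$, $g'$, and $s$. By \eqref{eq:smooth} the twisted line bundle lifts, and on the generic fiber it is a spherical sheaf. The associated spherical twist takes $v$ to $\Phi(v)$. We conclude by Theorems \ref{thm:char0} and \ref{thm:MM}.

Suppose that $\Phi$ comes from $X'=M_{(H_1,g_1)}(f)$, where $f^2=0$. We lift $H$ along with the seven vectors corresponding to $v$, $g$, $f$, $H_1$, $g_1$, and the preimages of $H'$ and $g'$ under $\Phi$. The relative moduli space for $f$ is a lift $(\sX',\alpha')$ of $(X',\alpha')$. Its universal twisted sheaf gives equivalences on both fibers, compatibly with specialization. Hence $\Phi(v)$, $H'$, and $g'$ lift to $\sX'$. By Theorem \ref{thm:char0}, the relative moduli spaces for $\pm v$ on $\sX$ and for $\pm\Phi(v)$ on $\sX'$ have birational generic fibers. We conclude by Theorem \ref{thm:MM}.
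\end{proof}

\end{document}
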